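# Brauer classes and the absence of cluster coordinates on closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moduli spaces of framed local systems on punctured surfaces are cluster varieties: they contain dense algebraic tori on which the Poisson bracket is log-canonical. This leaves the question of whether the character varieties of closed surfaces have such charts. We show that they do not, for any non-abelian connected reductive group and any genus $g\ge2$. For $\mathrm{GL}_n$, $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ with $(n,g)\neq(2,2)$ there are not even birational log-canonical coordinates. The obstruction is the Brauer class of the generic representation, whose ramification is controlled by abelianising local systems over a division algebra. It follows that the skein algebra of a closed surface of genus at least three is not birational to a quantum torus.

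## 1. Introduction

The character varieties of a surface are algebraic Poisson varieties parameterising representations of its fundamental group [Go1]. If the surface has punctures, Fock and Goncharov [FG] showed how to obtain coordinates from an ideal triangulation and a flag at each puncture (see [GS] for general groups). Each coordinate system identifies an open part of the moduli space with a torus $(\mathbb C^*)^N$, and the bracket is *log-canonical*:
$$\{t_i,t_j\}=c_{ij}\,t_it_j,\qquad c_{ij}\in\mathbb C.$$
Much of the later theory rests on such tori. For example, Muller [Mu] related the skein algebras of marked surfaces to quantum cluster algebras. Mellit [Me] decomposed a vector bundle over a generic $\mathrm{GL}_n$ character variety into pieces $(\mathbb C^*)^a\times\mathbb C^b$, provided one puncture has regular semisimple monodromy.

A closed surface has no ideal triangulation, and several substitutes have been developed. One may cut along simple closed curves and choose eigenvalues of their monodromies. This leads to the Fenchel–Nielsen coordinates, to the log-canonical coordinates of Bertola–Korotkin–Pillet [BKP], and to the embedding of the skein algebra in a localised quantum torus by Detcherry–Santharoubane [DS]. Because of the choice of eigenvalues, these constructions live on covers of the character variety.

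In another direction, Chekhov and Shapiro [CS] gave a cluster description of Teichmüller space in genus two and discussed its extension to higher genus. Genus two is also exceptional in the work of Cecotti and Vafa [CV] on quivers for supersymmetric field theories.

Our purpose is to show that the character variety itself has no cluster structure. The generic representation is not defined by matrices over the function field of the character variety. It takes values in a division algebra over that field, and we will see that this algebra is incompatible with a torus chart.

### 1.1. Statement of main results

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with fundamental group $\pi=\langle a_i,b_i\mid\prod[a_i,b_i]\rangle$. A *character variety* $X$ will mean one of the following.

1. For a non-abelian connected complex reductive group $G$, the irreducible component of $\mathrm{Hom}(\pi,G)/\!\!/G$ containing the representations that are trivial on all the $b_i$.
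2. For $G=\mathrm{GL}_n$ and $\zeta^n=1$, the twisted variety $\{\prod[A_i,B_i]=\zeta\}/\!\!/G$.
3. For $G=\mathrm{PGL}_n$, any component of $\mathrm{Hom}(\pi,G)/\!\!/G$.

By [Li] the varieties in 2) are irreducible, and those in 3) are their quotients by $(\mathbb C^*)^{2g}$. We say that $X$ has *rank $n$* if $G$ is $\mathrm{GL}_n$, $\mathrm{SL}_n$ or $\mathrm{PGL}_n$, where always $n\ge2$.

**Theorem 1.1.** *Let $Y$ be a character variety, or the total space of a vector bundle over one. Then no Zariski open subset of $Y$ is isomorphic to an algebraic torus, or to the complement in a torus of a closed subset of codimension at least two.*

A cluster algebra or upper cluster algebra becomes a Laurent polynomial ring when one cluster is inverted. Thus $\mathbb C[X]$ is neither, even after adjoining variables. Similarly, decompositions of the type in [Me] do not exist for closed surfaces, even when $X$ is smooth.

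One may still ask for log-canonical coordinates that are merely birational. Let $N=\dim X$, let $\omega$ be the Goldman symplectic form, and let $\mathrm{vol}=\omega^{N/2}$ be the Liouville form.

**Theorem 1.2.** *Suppose $X$ has rank $n$ and $(n,g)\ne(2,2)$. Let $f:\mathbb C^N\dashrightarrow X$ be a dominant rational map such that the rational form $f^*\mathrm{vol}$ does not vanish along any hypersurface of $\mathbb C^N$. Then the degree of $f$ is divisible by $n$.*

*In particular, the field $\mathbb C(X)$ has no generators $t_1,\dots,t_N$ with log-canonical brackets, or more generally with $\{t_i,t_j\}\in\mathbb C[t_1,\dots,t_N]$.*

The second statement follows from the first: in such coordinates $\mathrm{vol}$ is a constant multiple of $dt_1\wedge\dots\wedge dt_N$ divided by the Pfaffian of the brackets.

There is a quantum counterpart. Fix $k\ge1$ and let $\mathcal S$ be the Kauffman bracket skein algebra of $\Sigma$ over $\mathbb C[s^{\pm1}]$, with Kauffman parameter $s^k$.

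**Theorem 1.3.** *If $g\ge3$, the skew field of fractions of $\mathcal S$ is not isomorphic over $\mathbb C(s)$ to that of any quantum torus*
$$x_ix_j=s^{\beta_{ij}}x_jx_i,\qquad \beta_{ij}=-\beta_{ji}\in\mathbb Z.$$

In other words, the quantum Gelfand–Kirillov property fails for these algebras. We make no claim about whether $X$ is rational, nor about Theorem 1.2 for other groups.

### 1.2. Simple example

For $G=\mathrm{SL}_2$ the argument for Theorem 1.1 is very short. Write $x=\operatorname{tr}\rho(a_1)$ and $y=\operatorname{tr}\rho([a_1,a_2])$. The generic representation $\rho$ spans the quaternion algebra
$$D=(x^2-4,\;y-2)$$
over $\mathbb C(X)$. This algebra is not split, and it is unramified along every divisor of $X$ (see §2).

Suppose $X$ contained an open torus, with coordinates $t_i$. The Brauer group of a torus is generated by symbols in the $t_i$, and it injects into the Brauer group of the completion at any monomial valuation with rationally independent weights. Since $x$ is a non-constant Laurent polynomial, we can choose the weights so that $x$ has a pole. Then $x^2-4$ is a square in the completion, so $D$ splits there. This is a contradiction.

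Theorem 1.2 is harder, since a birational chart can contain divisors lying at infinity of $X$, and $D$ could ramify along these. The main point is that ramification forces the Liouville form to vanish.

The article is arranged as follows. Section 2 collects background. Section 3 rewrites the symplectic form in terms of a rank one local system on a branched cover, and §4 deduces Theorem 1.2. Sections 5 and 6 prove Theorems 1.1 and 1.3. The use of Brauer groups as birational obstructions goes back to Artin and Mumford [AM]. Other borrowed ideas are credited where they occur.

## 2. Character varieties

Write $X=R/\!\!/G$, where $R\subset G^{2g}$ is the corresponding variety of representations. Let $Z$ be the centre of $G$ and let $\bar G=G/Z$.

### 2.1. Good representations

A point of $R$ is *good* if its orbit is closed and its stabiliser is $Z$. The good points form a smooth open subset of $R$, which is a principal $\bar G$-bundle over a smooth open subset $X^\circ\subset X$ ([Go1], [Lu]). Since $R$ contains irreducible representations,
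$$N=(2g-2)\dim G+2\dim Z.$$

**Lemma 2.1.** *The complement of $X^\circ$ in $X$ has codimension at least two.*

*Proof.* By [Lu], $X$ is a finite union of strata on which the stabiliser $C$ of the closed orbit is constant up to conjugacy. Suppose $C\ne Z$. Let $H$ be the centraliser of $C$, and put $\delta=\dim G-\dim H$. Both $C$ and $H$ are reductive.

The stratum is the image of the set of $H$-valued representations with closed orbit and stabiliser $C$. At such a point $H^0(\pi,\mathfrak h)$ is the Lie algebra $\mathfrak c$ of the centre of $C$. The tangent space to this set consists of cocycles, and the tangent space to the $H$-orbit consists of the coboundaries. So the stratum has dimension at most
$$\dim H^1(\pi,\mathfrak h)=(2g-2)\dim H+2\dim\mathfrak c.$$

As $C$ contains a non-central semisimple element, $\delta\ge2$. The roots that are non-zero on $\mathfrak c$ come in opposite pairs and span $(\mathfrak c/\mathfrak z)^*$, so also $\delta\ge2\dim(\mathfrak c/\mathfrak z)$. The codimension is therefore at least $(2g-2)\delta-\delta\ge2$. ∎

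### 2.2. The tautological algebra

We use the following standard facts on Brauer groups [CTS].

- If $U$ is a smooth complex variety, $\mathrm{Br}(U)$ is the subgroup of $\mathrm{Br}(\mathbb C(U))$ of classes unramified along all prime divisors of $U$. Further, $\mathrm{Br}(\mathbb C^N)=0$.
- (Witt.) If $k\supset\mathbb C$ is a field, every class in $\mathrm{Br}(k(\!(t)\!))$ has the form $\alpha+(u,t)_e$. Here $\alpha\in\mathrm{Br}(k)$, the second term is a symbol algebra of degree $e$, and $k(u^{1/e})$ has degree $e$ over $k$. The class is ramified exactly when $e\ge2$.

Suppose $X$ has rank $n$. The principal $\mathrm{PGL}_n$-bundle on $X^\circ$ defines an Azumaya algebra of degree $n$. Let $D$ be its generic fibre.

The generators of $\pi$ give tautological elements of $D^*$. (For $\mathrm{PGL}_n$ they are automorphisms of $D$, which we lift to $D^*$.) The product of their commutators is a scalar of reduced norm one, hence a root of unity. We thus have a homomorphism
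$$\rho:\pi\to D^*/\mathbb C^*.$$

**Lemma 2.2.** *The class of $D$ has order $n$. In particular $D$ is a division algebra.*

*Proof.* Let $\eta$ be a primitive $n$th root of unity. Let $D_0$ be the algebra over $\mathbb C(x,y)$ generated by $u,w$ with $u^n=x$, $w^n=y$ and $uw=\eta wu$. Its class has order $n$.

For $\mathrm{GL}_n$ with $\zeta=\eta^d$, send $(a_1,b_1,a_2)$ to $(u,w^d,w)$. For $\mathrm{SL}_n$, send $a_1,a_2$ to two generators of $D_0$ of reduced norm one. These exist because rational points are Zariski dense in $\mathrm{SL}_1(D_0)$. In both cases send the other generators of $\pi$ to $1$.

This gives a $\mathbb C(x,y)$-point of $X^\circ$ at which the Azumaya algebra has fibre $D_0$. Its class therefore has order $n$ in $\mathrm{Br}(X^\circ)\subset\mathrm{Br}(\mathbb C(X))$. The algebra for $\mathrm{PGL}_n$ pulls back to that for $\mathrm{GL}_n$, so it has order $n$ too. ∎

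### 2.3. The symplectic form

Let $D$ be any central simple algebra over a field $K\supset\mathbb C$, and let $\rho:\pi\to D^*/\mathbb C^*$ be a homomorphism. A $\mathbb C$-derivation $\partial$ of $K$ extends to $D$, uniquely up to inner derivations. So the cocycle
$$\theta_\partial(\gamma)=\partial\rho(\gamma)\,\rho(\gamma)^{-1}$$
has a well-defined class in $H^1(\pi,D)$. Writing $\operatorname{tr}$ for the reduced trace, put
$$\omega_\rho(\partial,\partial')=\operatorname{tr}(\theta_\partial\cup\theta_{\partial'})[\Sigma]\in K.\tag{1}$$

This is unchanged if we enlarge $K$ and extend the derivations. Over a splitting field it is Goldman's formula [Go1] for the pull-back of the symplectic form of the $\mathrm{GL}_n$ character variety.

## 3. Abelianisation over a division algebra

Fix a central division algebra $\Delta$ over $K$, and $\mathbb C$-derivations $\partial_1,\dots,\partial_N$ of $K$ with chosen extensions to $\Delta$. A *local system of rank $m$* will mean a flat bundle of right $\Delta$-vector spaces of dimension $m$, with transition maps defined up to $\mathbb C^*$. On a closed oriented surface such a local system $\mathcal V$ has a skew matrix $\omega(\mathcal V)$, with entries given by (1). If the surface is disconnected we sum over its components.

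**Theorem 3.1.** *For any local system $\mathcal V$ of rank $m$ on $\Sigma$, there is a rank one local system $\mathcal L$ on a closed oriented surface $S$, possibly disconnected, such that*
$$\omega(\mathcal V)=\omega(\mathcal L),\qquad \dim H_1(S,\mathbb Q)\le(2g-1)m^2+m.$$

The construction is a form of the abelianisation of [GMN], developed over skew fields by Goncharov and Kontsevich [GK]. The arrangement of flags is that of the weaves of Casals and Zaslow [CZ]. We need closed surfaces, no genericity assumption, and the bound on $S$, so we give a complete proof. We may assume $m\ge2$.

### 3.1. Areas

A *connection* on a right $\Delta$-vector space $V$ is a tuple $\nabla=(\nabla_1,\dots,\nabla_N)$ of additive maps with $\nabla_i(vx)=\nabla_i(v)x+v\,\partial_ix$. Two connections differ by a tuple of elements of $\mathrm{End}_\Delta V$. For such tuples define
$$\langle\alpha,\alpha'\rangle_{ij}=\tfrac12\operatorname{tr}(\alpha_i\alpha'_j-\alpha_j\alpha'_i).$$
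This pairing is alternating. Hence
$$\mathrm{Area}(\nabla^0,\nabla^1,\nabla^2)=\langle\nabla^1-\nabla^0,\nabla^2-\nabla^0\rangle$$
is alternating in its three arguments and satisfies the cocycle identity.

Isomorphisms transport connections and preserve areas, and $\mathbb C^*$ acts trivially. If the three connections preserve a full flag $F$, their differences are triangular, so
$$\mathrm{Area}(\nabla^0,\nabla^1,\nabla^2)=\sum_{j=1}^m\mathrm{Area}(\mathrm{gr}_j\nabla^0,\mathrm{gr}_j\nabla^1,\mathrm{gr}_j\nabla^2).\tag{2}$$

**Lemma 3.2.** *Triangulate the surface, and choose any connection on the fibre of $\mathcal V$ at each vertex. Then $\omega(\mathcal V)$ is the sum of the areas of the oriented triangles.*

*Proof.* Choose a connection on every fibre, with no continuity requirement. Parallel transport then assigns an area to each singular 2-simplex, and this is a cocycle. Applying the construction to the product with an interval shows that its class is independent of the choices.

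We may therefore compute with a single vertex and the standard connection $\nabla$ on $\Delta^m$. Transport by $h$ takes $\nabla$ to $\nabla-\theta(h)$, where $\theta_i(h)=(\partial_ih)h^{-1}$. Thus
$$\mathrm{Area}(\nabla,h\nabla,hh'\nabla)=\langle\theta(h),\,h\,\theta(h')h^{-1}\rangle.$$
This is the antisymmetrised cup product, whose value on the fundamental class is (1). ∎

### 3.2. Flags

Two full flags in $V$ are *$j$-adjacent* if they differ exactly in their $j$-dimensional subspace. A *panel* is the set of flags obtained from a given one by varying one of its subspaces. A *frame* is a decomposition of $V$ into lines, and a *gallery* is a sequence of successively adjacent flags. We recall three facts from the theory of buildings [AB].

1. Any two flags are adapted to a common frame, and are joined by a minimal gallery of length at most $\ell=m(m-1)/2$.
2. If the ends of a minimal gallery are adapted to a frame, then so are all its flags.
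3. Given a flag $A$ and a panel, there is a flag $B'$ in the panel (the *gate*) that lies on a minimal gallery from $A$ to each flag of the panel.

By a *path* we mean a minimal gallery in which flags may be repeated consecutively.

**Lemma 3.3.** *There is a polygonal cell decomposition of $\Sigma$, with a flag in the fibre of $\mathcal V$ at each vertex, having the following properties after parallel transport. The two flags on any edge are equal or adjacent, and each face is of one of two types:*

*(I) all its flags are adapted to one frame;*

*(II) it is a triangle carrying three distinct flags of one panel.*

*There are at most $(4g-2)\ell$ faces of type II.*

*Proof.* Take a one-vertex triangulation of $\Sigma$, which has $4g-2$ triangles, and choose any flag at the vertex. Divide each edge into $\ell$ segments, and label it by a path between the flags at its ends.

Consider one triangle. Let $A$ be the flag at a corner and let $B_0,\dots,B_\ell$ be the flags on the opposite side. Join the corner to each intermediate $B_j$ by an arc labelled with a path. This produces $\ell$ thin triangles, with corners $A,B_{j-1},B_j$.

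If $B_{j-1}=B_j$, or if one of them is the gate of their panel, the thin triangle has type I by facts 1 and 2. Otherwise add an interior vertex labelled by the gate $B'$. Join it to $B_{j-1}$ and $B_j$ by single edges, and to $A$ by a path. The face $B_{j-1}B_jB'$ has type II, and the other two faces have type I by facts 1–3. ∎

### 3.3. The spectral surface

*Proof of Theorem 3.1.* Suppose $F,F'$ are $j$-adjacent. Then $F_{j+1}/F_{j-1}$ is the direct sum of the lines $\mathrm{gr}_jF$ and $\mathrm{gr}_jF'$. Projection gives isomorphisms
$$\mathrm{gr}_jF\cong\mathrm{gr}_{j+1}F',\qquad \mathrm{gr}_{j+1}F\cong\mathrm{gr}_jF',\tag{3}$$
and the other graded pieces coincide. These identifications are compatible with any connection preserving both flags.

Take the barycentric subdivision of the decomposition in Lemma 3.3. Each small triangle has one corner at an original vertex, and so carries a flag $F$. Take $m$ copies of the triangle, and place the line $\mathrm{gr}_jF$ on the $j$th copy.

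Neighbouring small triangles have equal or adjacent flags. Glue their copies, and the lines on them, by the identity or by (3). We obtain an $m$-sheeted branched cover $S\to\Sigma$, with a rank one local system $\mathcal L$ away from the vertices.

Around an original vertex the monodromy is trivial. Around the midpoint of an edge it is a gluing followed by its inverse. Around the centre of a face of type I it is trivial, since every graded line is identified with a line of the frame, compatibly with (3).

The centre of a face of type II is a simple branch point. Write its three lines in $F_{j+1}/F_{j-1}$ as the spans of $v_1,v_2,v_3$, with $v_1+v_2+v_3=0$. Going once around the ramification point of $S$, the maps (3) give
$$v_1\mapsto-v_3\mapsto v_2\mapsto-v_1.$$
The monodromy there is $-1\in\mathbb C^*$, and it is trivial on the other sheets. So $\mathcal L$ is a local system, in our sense, on all of $S$.

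Now choose connections at the vertices of the subdivision. At an original vertex take one preserving its flag. At the midpoint of an edge, or the centre of a face, take one preserving all the flags on that cell. The standard connection of a suitable basis will do. For an edge or a face of type I, use a basis from the frame. For type II, use a basis adapted to one of the flags and containing lifts of $v_1,v_2$.

These choices induce connections on $\mathcal L$ at the vertices of $S$. On each small triangle all three connections preserve its flag. So (2) and Lemma 3.2 give $\omega(\mathcal V)=\omega(\mathcal L)$.

Finally, by Riemann–Hurwitz,
$$-\chi(S)\le m(2g-2)+(4g-2)\ell=(2g-1)m^2-m.$$
As $S$ has at most $m$ components, the bound on $H_1(S,\mathbb Q)$ follows. ∎

## 4. Ramification and zeros of the Liouville form

**Proposition 4.1.** *Suppose $(n,g)\ne(2,2)$. Let $U$ be a smooth variety of dimension $N=(2g-2)n^2+2$, let $D$ be a central simple algebra of degree $n$ over $\mathbb C(U)$, and let $\rho:\pi\to D^*/\mathbb C^*$ be a homomorphism. If $D$ is ramified along a prime divisor $E\subset U$, then $\omega_\rho^{N/2}$ vanishes along $E$.*

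*Proof.* Choose local coordinates $t,x_2,\dots,x_N$ near a general point of $E=\{t=0\}$. Put $\partial_1=t\,\partial/\partial t$ and $\partial_i=\partial/\partial x_i$ for $i\ge2$. Let $M$ be the matrix with entries $\omega_\rho(\partial_i,\partial_j)$. Up to a constant,
$$\omega_\rho^{N/2}=\mathrm{Pf}(M)\,\frac{dt}t\wedge dx_2\wedge\dots\wedge dx_N.$$
It is enough to show that $M$ is regular along $E$ and that its reduction modulo $t$ has corank at least four. For then $t^4$ divides $\det M$, so $t^2$ divides $\mathrm{Pf}(M)$. There are three steps.

1) *Simplifying the algebra.* The completion of $\mathbb C(U)$ along $E$ is $k(\!(t)\!)$, where $k$ is finite over $\mathbb C(x_2,\dots,x_N)$. Write the class of $D$ there as $\alpha+(u,t)_e$, with $e\ge2$.

Let $k_1$ be the function field of a Severi–Brauer variety of $\alpha$. It splits $\alpha$, and $k$ is algebraically closed in it. So $k'=k_1(u^{1/e})$ still has degree $e$ over $k_1$. Extend $\partial_2,\dots,\partial_N$ to $k_1$, and then coefficientwise to $K=k_1(\!(t)\!)$. We have
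$$D\otimes K\cong M_m(\Delta),\qquad n=me.$$
Here $\Delta=k'(\!(\tau)\!)$ is the skew field in which $\tau^e=t$ and conjugation by $\tau$ generates $\mathrm{Gal}(k'/k_1)$.

Extend $\partial_1$ to $\Delta$ as $e^{-1}\tau\,\partial/\partial\tau$, and the other $\partial_i$ coefficientwise. None of these derivations decreases the order in $\tau$. Hence
$$\theta_i(x)=(\partial_ix)x^{-1}\in\mathcal O:=k'[\![\tau]\!]\qquad\text{for all }x\in\Delta^*.$$
Conjugation by $\Delta^*$ preserves $\mathcal O$ and $\tau\mathcal O$. The reduced trace maps them into $k_1[\![t]\!]$ and $t\,k_1[\![t]\!]$ respectively.

2) *Bounding the rank.* Apply Theorem 3.1, so that $M=\omega(\mathcal L)$. Formula (1) on $S$ shows that the entries of $M$ lie in $k_1[\![t]\!]$.

Let $h_1,\dots,h_b\in\Delta^*$ represent the monodromies of $\mathcal L$ along standard generators for the components of $S$. Thus $b\le(2g-1)m^2+m$. Consider the $k_1$-linear map
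$$k_1^N\to(k')^b,\qquad c\mapsto\Bigl(\sum_ic_i\theta_i(h_j)\bmod\tau\Bigr)_{j=1}^b.$$
If $c$ is in its kernel, the cocycle $\sum c_i\theta_i$ takes values in $\tau\mathcal O$ on the generators, and hence everywhere. By (1), $\sum_ic_iM_{ij}\equiv0\pmod t$ for all $j$. So the reduction of $M$ has corank at least $N-eb$.

3) *Counting.* Put $\mu=(2g-2)(e-1)-1\ge1$. Then
$$N-eb\ \ge\ (2g-2)e^2m^2+2-(2g-1)em^2-em\ =\ n(m\mu-1)+2.$$
We have $m\mu=1$ only if $m=1$ and $e=g=2$, which is the excluded case. Otherwise the corank is at least $n+2\ge4$. ∎

*Proof of Theorem 1.2.* Pull the tautological pair $(D,\rho)$ back along $f$. We claim that $f^*D$ is unramified on $\mathbb C^N$. For $G=\mathrm{GL}_n$ this is immediate from Proposition 4.1.

For $\mathrm{SL}_n$ or $\mathrm{PGL}_n$, let $U=\mathbb C^N\times(\mathbb C^*)^{2g}$, which has dimension $(2g-2)n^2+2$. Multiply $\rho(a_i),\rho(b_i)$ by the new coordinates $y_i,z_i$, to obtain a representation $\rho'$. The splitting $\mathfrak{gl}_n=\mathfrak{sl}_n\oplus\mathbb C$ gives
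$$\omega_{\rho'}=c\,f^*\omega+c'\sum_i d\log\bigl(y_i^n\,\mathrm{Nrd}\,\rho(a_i)\bigr)\wedge d\log\bigl(z_i^n\,\mathrm{Nrd}\,\rho(b_i)\bigr)$$
for non-zero constants $c,c'$. Its top power is a non-zero constant multiple of
$$f^*\mathrm{vol}\wedge\bigwedge_i(d\log y_i\wedge d\log z_i),$$
which vanishes along no divisor of $U$. By Proposition 4.1 the algebra is unramified along each divisor $E\times(\mathbb C^*)^{2g}$, and hence along $E$. This proves the claim.

Since $\mathrm{Br}(\mathbb C^N)=0$, the algebra $f^*D$ is split. Taking corestrictions, $\deg f$ kills the class of $D$. By Lemma 2.2, $n$ divides $\deg f$. ∎

## 5. Torus charts for general groups

Let $P$ be the generic fibre of the principal $\bar G$-bundle over $X^\circ$, and write $\mathfrak g$ for the Lie algebra of $\bar G$. A torsor is *anisotropic* if it has no reduction to a proper parabolic subgroup. This property replaces that of being a division algebra.

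### 5.1. Anisotropy

**Lemma 5.1.** *There is a finite abelian subgroup $A\subset\bar G$ with $\mathfrak g^A=0$.*

*Proof.* We may assume $\bar G$ is simple.

If $-1$ is in the Weyl group, take the group generated by a lift of $-1$ and the 2-torsion $T[2]$ of a maximal torus. Roots are primitive in the root lattice, so $\mathfrak g^{T[2]}=\mathrm{Lie}(T)$, on which $-1$ has no invariants.

In type $A_{n-1}$, take the images of two invertible matrices whose commutator is a primitive $n$th root of unity. In type $D_n$, take the image of the diagonal sign matrices in $\mathrm{SO}_{2n}$.

In type $E_6$, write $\mathfrak g=\mathfrak{sl}_3^{\oplus3}\oplus W\oplus W^*$ with $W=(\mathbb C^3)^{\otimes3}$. Let $u,w\in\mathrm{SL}_3$ have commutator a primitive cube root of unity $\eta$. Take the images of $(\eta,1,1)$, $(u,u,u)$ and $(w,w,w)$. They commute because $(\eta,\eta,\eta)$ acts trivially. The first fixes only $\mathfrak{sl}_3^{\oplus3}$, on which the other two have no common invariants. ∎

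**Proposition 5.2.** *The torsor $P$ is anisotropic.*

*Proof.* If $X$ has rank $n$ this is Lemma 2.2. Otherwise $R$ contains the closed subvariety $G^g$ on which all the $b_i$ are trivial, and a general point of $G^g$ is good.

Suppose $P$ reduces to a proper parabolic $Q\subset\bar G$. Then the associated $\bar G/Q$-bundle on $X^\circ$ has a rational section. The base is smooth and the fibre is proper, so by the Lang–Nishimura lemma every fibre has a point over its residue field. Applying this at the generic point of the image of $G^g$ gives an equivariant rational map $G^g\dashrightarrow\bar G/Q$.

We now use the fixed point theorem of [RY]: if a finite abelian group fixes a smooth point of an irreducible variety, it fixes a point of any complete variety receiving an equivariant rational map from it.

The group $A$ of Lemma 5.1 fixes $1\in G^g$, so it lies in a conjugate of $Q$. Being finite, it then lies in a Levi subgroup. The centre of this Levi subgroup has positive dimension, which contradicts $\mathfrak g^A=0$. ∎

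### 5.2. Torsors on tori

We need the following case of a theorem of Chernousov, Gille and Pianzola [CGP], combined with the description of toral torsors as loop torsors in [GP].

**Theorem 5.3** ([CGP], [GP]). *Let $F=\mathbb C(t_1,\dots,t_r)$. A $\bar G$-torsor over $F$ that extends over every codimension one point of $(\mathbb C^*)^r$ is induced by a homomorphism $\mathrm{Gal}(F'/F)\to\bar G(\mathbb C)$, where $F'=\mathbb C(t_1^{1/d},\dots,t_r^{1/d})$ for some $d$.*

*Proof of Theorem 1.1.* Suppose $Y$ has an open subset as in the statement. Then $F=\mathbb C(Y)=\mathbb C(t_1,\dots,t_r)$, and regular functions on $X$ are Laurent polynomials in the $t_i$.

The extension $F/\mathbb C(X)$ is purely transcendental, so $P_F$ is anisotropic. By Lemma 2.1 it extends over every codimension one point of the torus. Theorem 5.3 therefore applies. Let $A\subset\bar G$ now denote the image of the resulting homomorphism.

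If $\mathfrak g^A\ne0$, the centraliser of $A$ is reductive of positive dimension. Then $A$ centralises a non-trivial torus and lies in a proper Levi subgroup, contrary to anisotropy. Hence
$$\mathfrak g^A=0.\tag{4}$$

The twist of $\mathfrak g$ by $P_F$ is $\mathfrak g_P=(\mathfrak g\otimes F')^{\mathrm{Gal}(F'/F)}$. The element $a_2\in\pi$ gives a tautological automorphism $h$ of $\mathfrak g_P$. Its trace is a regular function on $X$. This function is not constant, because the image of $a_2$ is arbitrary when $b_2$ is trivial.

Choose a monomial valuation $v$ of $F$, with rationally independent real weights, such that $v(\operatorname{tr}h)<0$. It extends uniquely to $F'$, and the residue field is $\mathbb C$. Let $\widehat F$ be the completion of $F$.

The automorphism $h$ has an eigenvalue of negative valuation. The sum $\mathfrak n$ of the generalised eigenspaces of all such eigenvalues is defined over $\widehat F$, since $\widehat F$ is complete. Eigenvalues multiply under brackets, so every element of $\mathfrak n$ is ad-nilpotent.

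Take a non-zero $x\in\mathfrak n$ defined over $\widehat F$, and write
$$x=t^a(x_0+\text{terms of positive valuation}),\qquad 0\ne x_0\in\mathfrak g,$$
where $t^a$ is a monomial of $F'$. Then $x_0$ is nilpotent. It is also an eigenvector of $A$, by the Galois invariance of $x$.

By the Jacobson–Morozov theorem there is $y\in\mathfrak g$ with $[y,x_0]=x_0$. Every $A$-conjugate of $y$ satisfies the same equation, and so does their average. This average is a non-zero element of $\mathfrak g^A$, contradicting (4). ∎

## 6. Skein algebras

We deduce Theorem 1.3 by specialising to roots of unity and passing to centres. This parallels Premet's use of reduction modulo $p$ for the classical Gelfand–Kirillov conjecture [Pr].

In this section $X$ is the $\mathrm{SL}_2$ character variety, so $N=6g-6$. Write $\mathcal S_\xi=\mathcal S/(s-\xi)$. We use the following known facts.

- The algebra $\mathcal S$ is finitely generated, and is free as a module over $\mathbb C[s^{\pm1}]$. Both $\mathcal S$ and all the $\mathcal S_\xi$ are Noetherian domains ([Bu], [PS]).
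- Suppose $\xi^k$ has order $2l$ with $l$ odd. Then $\mathcal S_\xi$ is a finite module of rank $l^N$ over its centre. The Chebyshev threading map identifies this centre with $\mathbb C[X]$, equivariantly for the mapping class group ([BW], [FKL1], [FKL2], [PS]).

*Proof of Theorem 1.3.* Let $\mathcal P$ be the $\mathbb C[s^{\pm1}]$-algebra generated by $x_1,\dots,x_r$ with $x_ix_j=s^{\beta_{ij}}x_jx_i$. Suppose $\mathcal P$ and $\mathcal S$ have the same skew field of fractions $\mathcal K$. Take $\xi$ as above, with $l$ large.

1) *The specialisations agree.* The $(s-\xi)$-adic orders on $\mathcal S$ and $\mathcal P$ extend to valuations $w,w'$ of $\mathcal K$. Their residue skew fields are $\mathrm{Frac}\,\mathcal S_\xi$ and $\mathrm{Frac}\,\mathcal P_\xi$. Any given non-zero element of $\mathcal K$ is a unit for both valuations, for all but finitely many $\xi$.

Write the generators of each algebra as fractions in the other. For large $l$, all these generators and their denominators are units for $w$ and $w'$. We thus obtain homomorphisms
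$$\mathcal P_\xi\to\mathrm{Frac}\,\mathcal S_\xi,\qquad \mathcal S_\xi\to\mathrm{Frac}\,\mathcal P_\xi,$$
whose images generate the targets as skew fields.

Each source is finite over its centre. So each target is finite over the fraction field of the image of that centre. Comparing transcendence degrees gives $N\le r\le N$, and shows that both maps are injective on the centres.

In a domain that is finite over its centre, every non-zero ideal meets the centre non-trivially. Both maps are therefore injective. It follows that $w=w'$ and $\mathrm{Frac}\,\mathcal P_\xi=\mathrm{Frac}\,\mathcal S_\xi$.

2) *The centre has log-canonical coordinates.* The centre of this residue skew field is $\mathbb C(X)$. It has a Poisson bracket, defined using lifts to the valuation ring:
$$\{a,b\}=\frac{[\tilde a,\tilde b]}{s-\xi}\bmod(s-\xi).$$
Computing in $\mathcal P$, the centre is $\mathbb C(z_1,\dots,z_N)$. Here the $z_i$ are monomials whose exponents $\lambda_i$ form a basis of the finite index lattice
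$$\{\lambda\in\mathbb Z^N:\beta\lambda\equiv0\bmod\operatorname{ord}\xi\}.$$
Their brackets are $\{z_i,z_j\}=\xi^{-1}(\lambda_i^T\beta\lambda_j)\,z_iz_j$.

The index of this lattice is the dimension $l^N$ of the skew field over its centre. It is also at most $(2kl)^{\operatorname{rank}\beta}$. As $l$ is large, $\beta$ is non-singular, and so the bracket is non-degenerate.

3) *The volume forms agree.* Computing instead in $\mathcal S$, the bracket preserves $\mathbb C[X]$ and is invariant under the mapping class group. Pair its top exterior power with $\mathrm{vol}$. The result is a non-zero invariant regular function on $X^\circ$.

This function is constant, because the mapping class group acts ergodically on the $\mathrm{SU}(2)$ characters [Go2], and these are Zariski dense in $X$. Hence $\mathrm{vol}$ is a constant multiple of $d\log z_1\wedge\dots\wedge d\log z_N$. Since $g\ge3$, this contradicts Theorem 1.2. ∎
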